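\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathpazo}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\width}{\operatorname{width}}

\title{Hitting Sets From One Splice:\\ Noncommutative Skew Circuits and Two-Ended Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a polynomial-size hitting set for noncommutative \emph{skew circuits} in characteristic zero. It is a single explicit tuple of rational matrices. Skew circuits are exponentially more powerful than noncommutative algebraic branching programs (ABPs), for which such hitting sets were found only recently.

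The construction is a black-box reduction that works over every field: use one ABP hitting set on a prefix of the word, and a second, larger one on the rest. The main step is a rank bound. If a hitting set for ABPs annihilates a skew polynomial from the left, then what remains of the polynomial is a small ABP. The same bound shows that a product of two homogeneous polynomials has a small skew circuit only if one of the factors has a small ABP. It also gives quasipolynomial hitting sets for commutative programs that read their variables from both ends.

We do not obtain polynomial-size hitting sets for general noncommutative circuits.
\end{abstract}

\section{Introduction}

A hitting set for a class of polynomials is a list of inputs on which no nonzero member of the class vanishes entirely. Constructing one explicitly is the same as giving a deterministic black-box polynomial identity test (PIT). For polynomials in noncommuting variables the inputs are tuples of matrices, and both their number and their dimension should be polynomial.

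The best understood noncommutative model is the algebraic branching program. Nisan~\cite{N91} showed that the ABP size of a homogeneous polynomial is determined by the ranks of its coefficient matrices, one for each way of cutting a word in two. These ranks underlie the white-box test of Raz and Shpilka~\cite{RS05} and the quasipolynomial hitting set of Forbes and Shpilka~\cite{FS13}. This year, Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLMSSS26} and OpenAI~\cite{OAI26a} obtained hitting sets of polynomial size; see also Lu~\cite{Lu26}. The proof in~\cite{BLMSSS26} bounds an order of vanishing by the degree of a Wronskian whose order is the ABP size. It therefore gives only exponential bounds once a single coefficient matrix has exponential rank.

Small circuits can have coefficient matrices of exponential rank. Exponential lower bounds for general noncommutative circuits are now known~\cite{Raz26}, so it is natural to ask how far beyond ABPs the polynomial-size hitting sets reach.

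\paragraph{Skew circuits:}
A noncommutative circuit is \emph{skew} if one of the two arguments of every product gate is a variable or a constant. That argument may be on the left at some gates and on the right at others. If it is always on the same side, the circuit is an ABP. Allowing both sides makes an exponential difference. The palindrome polynomial
\[
\mathrm{Pal}_k = x_1\,\mathrm{Pal}_{k-1}\,x_1 + x_2\,\mathrm{Pal}_{k-1}\,x_2, \qquad \mathrm{Pal}_0 = 1,
\]
has a skew circuit of size $O(k)$ and needs ABPs of size $2^k$. This is Nisan's separation of circuits from ABPs~\cite{N91}. The first exponential lower bounds for skew circuits came twenty-five years later, in the work of Limaye, Malod and Srinivasan~\cite{LMS16}.

A skew circuit of degree $d$ can have $2^{\Omega(d)}$ differently shaped parse trees, whose contributions may cancel one another. So the identity tests for circuits with one or a few parse trees~\cite{LMP19,LLS19,ST18} do not apply. We know of no published polynomial-size hitting set for skew circuits, and our main theorem supplies one.

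\begin{theorem}\label{thm:main}
Let $\F$ have characteristic zero. Given $n$ and $s$ in unary, one can compute in polynomial time rational square matrices $X_1,\ldots,X_n$ of dimension $\poly(n,s)$ with the following property. Every nonzero $f \in \F\langle x_1,\ldots,x_n\rangle$ that has a skew circuit with at most $s$ gates satisfies $f(X_1,\ldots,X_n)\neq 0$.
\end{theorem}

The characteristic matters only because we use the ABP hitting set of~\cite{BLMSSS26}. What we prove is a reduction that accepts any such hitting set. To state it, define the \emph{width} of a homogeneous polynomial to be the largest rank of its coefficient matrices (Definition~\ref{def:width}). Say that a tuple of matrices \emph{hits width $m$ up to degree $s$} if no nonzero homogeneous polynomial of width at most $m$ and degree at most $s$ vanishes on it.

\begin{theorem}\label{thm:reduction}
Let $\F$ be any field, let $s\geq 1$, and put $m = s(s+1)$. Suppose that, up to degree $s$,
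\begin{itemize}\itemsep0pt
\item the $N\times N$ matrices $S_1,\ldots,S_n$ hit width $m$, and
\item the $N'\times N'$ matrices $T_1,\ldots,T_n$ hit width $n\,m(m+1)N$.
\end{itemize}
Then from $S$ and $T$ one can write down, in polynomial time, a tuple of dimension $(s+1)^2NN'$ on which no nonzero polynomial with a skew circuit of at most $s$ gates vanishes.
\end{theorem}

A list of tuples can be replaced by its direct sum. So over every field, polynomial-size explicit hitting sets exist for skew circuits if and only if they exist for ABPs.

\paragraph{Products of skew polynomials:}
Limaye, Malod and Srinivasan~\cite{LMS16} proved that $\mathrm{Pal}_k^2$ needs skew circuits of size $2^{\Omega(k)}$. Our rank bound shows that this has nothing to do with palindromes.

\begin{theorem}\label{thm:product}
Let $g$ and $h$ be nonzero homogeneous polynomials over any field. If $gh$ has a skew circuit with $s$ gates, and $m = s(s+1)$, then
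\[
\width(g)\leq m \qquad\text{or}\qquad \width(h)\leq 2m(m+1).
\]
In particular, every skew circuit for $g^2$ has $\Omega(\width(g)^{1/4})$ gates.
\end{theorem}

\paragraph{Reading commuting variables from both ends:}
A read-once oblivious ABP (ROABP) reads commuting variables $y_1,\ldots,y_d$ in that order. In a \emph{two-ended read-once program}, each path reads, at each step, either the first or the last variable that it has not yet read. One such program of polynomial size can use $2^{d-1}$ different variable orders. The formal definition is in Section~\ref{sec:commutative}.

\begin{theorem}\label{thm:commutative}
Over any field with at least $\poly(n,d,w)$ elements, two-ended read-once programs of width $w$, in $d$ variables of individual degree less than $n$, have an explicit hitting set of size $(ndw)^{O(\log d)}$.
\end{theorem}

\paragraph{What is not proved here:}
The main goals in this area are polynomial-size hitting sets for all noncommutative circuits of polynomial degree, and for commutative ROABPs. This paper falls short of both. Section~\ref{sec:limits} points to the step that fails for general circuits.

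\subsection{Proof overview}

Let $f\neq 0$ be homogeneous of degree $d$ and computed by a small skew circuit. Let $S$ be a tuple that hits small ABPs. Evaluate the first $j$ letters of every word of $f$ at $S$, and leave the other letters alone. For $j=0$ the result is nonzero. If it is still nonzero for $j=d$, then $S$ already hits $f$. Otherwise there is a first position $j$ at which it vanishes.

We show that this failure is informative: \emph{just before it happens, the unevaluated part of $f$ has small width.} A second tuple $T$ then hits that part. Trying every position for the switch from $S$ to $T$ gives the hitting set.

To bound the width, fix a later cut $i\geq j$. It divides a word into three parts:
\[
\underbrace{1,\ldots,j}_{\text{left}}\quad
\underbrace{j+1,\ldots,i}_{\text{middle}}\quad
\underbrace{i+1,\ldots,d}_{\text{right}}.
\]
Apply an arbitrary linear functional $\phi$ to the middle part, and fix the right part to a word $z$. This leaves a polynomial $f^{\phi,z}$ in the left part.

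Read from the output gate, a skew circuit consumes a word with two pointers that move inwards. Sort the computation paths by which outer part is finished first.
\begin{itemize}
\item If the left part is finished first, then until that moment the right pointer has seen only letters of the fixed word $z$. These paths add up to a small ABP $P$, however complicated $\phi$ is.
\item If the right part is finished first, then the rest of the computation does not depend on $z$. These paths add up to a polynomial $Q$ that may be very complicated. But $Q$ lies in a left ideal with few generators, and the generators are linear in $\phi$ and independent of $z$.
\end{itemize}
So polynomially many linear conditions on $\phi$ make $Q$ vanish at $S$, for every $z$ at once. Since $f^{\phi,z}=P+Q$ vanishes at $S$, so does $P$. But $S$ hits small ABPs, and hence $P$ is \emph{identically} zero. A few more conditions make $Q$ invisible to the functional that was in use just before the failure. The unevaluated part of $f$ is then annihilated by a space of functionals $\phi$ of small codimension. This says that its rank across the cut $i$ is small.

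\subsection{Sources of the key ideas}

The description of ABPs by ranks is Nisan's~\cite{N91}, and the hitting set for ABPs is taken from~\cite{BLMSSS26} as a black box. Viewing a skew circuit as a process that works from the outside in is standard, and it underlies the decomposition in~\cite{LMS16}. That a two-tape automaton becomes a one-tape automaton when the second tape is moved into the coefficients is the starting point of Harju and Karhum\"aki~\cite{HK91} and of Worrell~\cite{W13}. Our setting differs in that the two pointers share one tape, and their meeting point varies from path to path. Removing one summand by linear dependencies, while the others remain easy, is how Gurjar, Korwar, Saxena and Thierauf~\cite{GKST15} treat sums of ROABPs. Their cost grows quickly with the number of variable orders, whereas we have exponentially many orders and sort them into two groups at each cut.

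\subsection*{Notation}

\begin{itemize}\itemsep0pt
\item $A_k$ is the space of homogeneous polynomials of degree $k$ in $\F\langle x_1,\ldots,x_n\rangle$. The words of length $k$ form a basis. We write $[u]f$ for the coefficient of the word $u$ in $f$.
\item $A_k^*$ is the dual space. For $\lambda\in A_j^*$ and $f\in A_d$ with $j\le d$, the \emph{left derivative} of $f$ by $\lambda$ is
\[
\partial_\lambda f = \sum_{|u|=j,\ |v|=d-j}\lambda(u)\,([uv]f)\; v \;\in\; A_{d-j}.
\]
\item For a tuple of matrices $S$ and a word $u=x_{a_1}\cdots x_{a_k}$, we put $S_u = S_{a_1}\cdots S_{a_k}$.
\item The size of a circuit is its number of gates, including inputs. A sum gate may compute any linear combination of its arguments.
\end{itemize}

\section{Width and two-ended programs}

Polynomials in $A_k$ and functionals in $A_k^*$ are both functions on the words of length $k$, and we measure them in the same way.

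\begin{definition}[Width]\label{def:width}
Let $F$ be an $\F$-valued function on the words of length $k$. For $0\le p\le k$, the \emph{rank of $F$ across the cut $p$} is the rank of the matrix $(F(uv))_{|u|=p,\,|v|=k-p}$. The largest of these ranks is $\width(F)$.

A set $\Lambda\subseteq A_k^*$ \emph{hits width $m$} if for each nonzero $g\in A_k$ with $\width(g)\le m$ there is $\lambda\in\Lambda$ with $\lambda(g)\ne0$.
\end{definition}

For $g\in A_k$, the rank across the cut $p$ is the rank of the linear map $\phi\mapsto\partial_\phi g$ on $A_p^*$. We use two known results.

\begin{theorem}[Nisan~\cite{N91}]\label{thm:nisan}
A nonzero $g\in A_k$ is computed by a homogeneous ABP in which the number of vertices in layer $p$ equals the rank of $g$ across the cut $p$. In particular, this ABP has at most $(k+1)\width(g)$ vertices.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BLMSSS26}}]\label{thm:abp}
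Let $\F$ have characteristic zero. Given $n$ and $\sigma$ in unary, one can compute in polynomial time an $n$-tuple of rational matrices, of dimension at most $n\sigma^2+\sigma$, on which no nonzero polynomial with a homogeneous ABP of at most $\sigma$ vertices vanishes.
\end{theorem}

\subsection{A normal form for skew circuits}

\begin{definition}[Two-ended programs]\label{def:program}
A \emph{two-ended program} of length $d$ and width $w$ consists of a row vector $e\in\F^{1\times w}$, column vectors $G_{p,p}\in\F^w$ for $0\le p\le d$, and matrices $L_a^{p,q},R_a^{p,q}\in\F^{w\times w}$ for $a\in[n]$ and $0\le p<q\le d$. It defines column vectors $G_{p,q}\in (A_{q-p})^w$ by
\begin{equation}\label{eq:recursion}
G_{p,q} \;=\; \sum_{a=1}^n \Bigl( x_a\, L_a^{p,q}\, G_{p+1,q} \;+\; R_a^{p,q}\, G_{p,q-1}\, x_a\Bigr),
\end{equation}
and it computes $f = e\,G_{0,d}$.
\end{definition}

The vector $G_{p,q}$ is responsible for the positions $p+1,\ldots,q$ of a word. The width of the program says little about $\width(f)$, which may be exponentially larger.

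\begin{lemma}[Skew circuits are two-ended programs]\label{lem:normal}
If $f$ has a skew circuit with $s$ gates, then $\deg f\le s$, and each homogeneous component of $f$ has a two-ended program of width $s+1$.
\end{lemma}

\begin{proof}
Each gate raises the largest degree computed so far by at most one, so $\deg f\le s$.

Let $G$ be the column vector that lists the constant $1$ and then the gates in topological order. Regard an input $x_a$ as $x_a\cdot 1$. The gate equations take the form
\[
G = c + UG + \sum_a \bigl(x_a L'_a G + R'_a G x_a\bigr)
\]
for a scalar vector $c$ and scalar matrices $U,L'_a,R'_a$. The matrix $U$ accounts for sums and for products with constants, and it is strictly triangular. Put $L_a=(I-U)^{-1}L'_a$ and $R_a=(I-U)^{-1}R'_a$. For $k\geq 1$, the homogeneous components of $G$ satisfy
\[
G^{(k)}=\sum_a \bigl(x_aL_aG^{(k-1)}+R_aG^{(k-1)}x_a\bigr).
\]
Take $G_{p,q}=G^{(q-p)}$, and let $e$ select the output gate.
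\end{proof}

\section{Derivatives of an annihilated program have small width}

In this section $f\in A_d$ is computed by a two-ended program of length $d\ge1$ and width $w\geq 1$, and $m$ is an integer with $m\ge wd$.

\subsection{Sorting the paths}

Fix $1\le j\le i\le d$. For $\phi\in A_{i-j}^*$ and a word $z$ of length $d-i$, define
\[
f^{\phi,z} \;=\; \sum_{|u|=j,\ |v|=i-j}\phi(v)\,([uvz]f)\;u \;\in\; A_j .
\]
Directly from the definitions,
\begin{equation}\label{eq:swap}
\lambda(f^{\phi,z}) = [z]\,\partial_\phi\partial_\lambda f \qquad\text{for every }\lambda\in A_j^*.
\end{equation}

To handle all words $z$ together, take commuting indeterminates $t_{r,a}$ for $i<r\le d$ and $a\in[n]$, and let $\K$ be the field they generate over $\F$. For $z=x_{a_{i+1}}\cdots x_{a_d}$, put $t^z=\prod_{r=i+1}^d t_{r,a_r}$. Different words give different monomials.

\begin{lemma}[Decomposition]\label{lem:decomposition}
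One can write $f^{\phi,z}=P^{\phi,z}+Q^{\phi,z}$, for all $\phi$ and $z$, so that the following hold.
\begin{enumerate}
\item[(a)] $\width(P^{\phi,z})\le m$.
\item[(b)] There is a $\K$-subspace $\mathcal P\subseteq\K\otimes A_j$ of dimension at most $m$ that contains $\sum_z t^zP^{\phi,z}$ for every $\phi$.
\item[(c)] There are at most $m$ linear maps $W_\ell\colon A_{i-j}^*\to A_{k_\ell}$, with $k_\ell\le j$, that do not depend on $z$ and satisfy
\[
Q^{\phi,z}\in\sum_\ell A_{j-k_\ell}\cdot W_\ell(\phi)\qquad\text{for all }\phi\text{ and }z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $eG_{0,d}$ repeatedly by \eqref{eq:recursion}. Each term follows a lattice path that starts at $(0,d)$. A left step $(p,q)\to(p+1,q)$ emits the letter in position $p+1$. A right step $(p,q)\to(p,q-1)$ emits the letter in position $q$. Stop as soon as $p=j$ or $q=i$. Until then $p<j\le i<q$, so \eqref{eq:recursion} applies.

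A step changes only one coordinate, and $j\geq 1$. So a path stops either at $(j,q)$ with $q>i$, or at $(p,i)$ with $p<j$.

Let $(p,q)$ be a stopping point, and let $u$ and $v$ be words of lengths $p$ and $d-q$. A path that stops at $(p,q)$, having emitted $u$ on the left and $v$ on the right, has as its weight the row vector $e$ times the matrices of its steps, in order. Let $c_{p,q}(u,v)\in\F^{1\times w}$ be the sum of these weights. Then
\begin{equation}\label{eq:two-groups}
f=\sum_{q>i}\ \sum_{u,v} u\,\bigl(c_{j,q}(u,v)\,G_{j,q}\bigr)\,v
\;+\;\sum_{p<j}\ \sum_{u,v} u\,\bigl(c_{p,i}(u,v)\,G_{p,i}\bigr)\,v .
\end{equation}
Let $P^{\phi,z}$ and $Q^{\phi,z}$ be the contributions of the first and second sums to $f^{\phi,z}$.

\medskip\noindent\emph{The first sum.}
For $i<q\le d$ write $z=z_{\le q}\,z_{>q}$, where $z_{\le q}$ occupies the positions $i+1,\ldots,q$. Put $\gamma_q(\phi,z_{\le q})=[z_{\le q}]\,\partial_\phi G_{j,q}\in\F^w$. Then
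\begin{equation}\label{eq:P}
P^{\phi,z}=\sum_{q>i}\ \sum_{|u|=j}\bigl(c_{j,q}(u,z_{>q})\,\gamma_q(\phi,z_{\le q})\bigr)\,u .
\end{equation}

For (a), fix $\phi$, $z$ and a cut $p\le j$, and write $u=u'u''$ with $|u'|=p$. The paths in \eqref{eq:P} are exactly those that keep their second coordinate above $i$ and end on first reaching first coordinate $j$. Split such a path at the first point $(p,q')$ at which its first coordinate is $p$. Once $q'$ is given, the two pieces can be chosen independently. The first pieces sum to a row vector $\alpha_{q'}(u')$ that does not depend on $u''$. The second pieces, each multiplied by its final vector $\gamma_q$, sum to a column vector $\beta_{q'}(u'')$ that does not depend on $u'$. Thus
\[
[u'u'']P^{\phi,z}=\sum_{q'=i+1}^d\alpha_{q'}(u')\,\beta_{q'}(u''),
\]
and the rank across the cut $p$ is at most $w(d-i)\le m$.

For (b), split the monomial $t^z$ as $t^{z_{\le q}}\,t^{z_{>q}}$ in \eqref{eq:P}. This gives
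\[
\sum_z t^zP^{\phi,z}=\sum_{q>i}
\Bigl(\sum_{u,\,z_{>q}}t^{z_{>q}}\,c_{j,q}(u,z_{>q})\,u\Bigr)
\Bigl(\sum_{z_{\le q}}t^{z_{\le q}}\,\gamma_q(\phi,z_{\le q})\Bigr).
\]
The first bracket is a row of $w$ elements of $\K\otimes A_j$, and it does not depend on $\phi$. The second is a column in $\K^w$. Let $\mathcal P$ be the span of the $w(d-i)\le m$ entries of the first brackets.

\medskip\noindent\emph{The second sum.}
For $p<j$, the vector $G_{p,i}$ occupies the positions $p+1,\ldots,i$. Apply $\phi$ to its last $i-j$ letters, and call the result $V_p(\phi)\in(A_{j-p})^w$. It is linear in $\phi$ and does not involve $z$. We have
\[
Q^{\phi,z}=\sum_{p<j}\ \sum_{|u|=p}u\,\bigl(c_{p,i}(u,z)\,V_p(\phi)\bigr).
\]
The $jw\le m$ entries of $V_0,\ldots,V_{j-1}$ are the maps required in (c).
\end{proof}

\subsection{The rank bound}

\begin{lemma}[Main lemma]\label{lem:main}
Let $1\le j\le d$, let $\Lambda\subseteq A_j^*$, and let $\mu\in A_j^*$. Suppose that
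\begin{enumerate}\itemsep0pt
\item[(i)] $\mu$ and every member of $\Lambda$ have width at most $b$,
\item[(ii)] $\Lambda$ hits width $m$, and
\item[(iii)] $\partial_\lambda f=0$ for every $\lambda\in\Lambda$.
\end{enumerate}
Then $\width(\partial_\mu f)\le m(m+1)\,b$.
\end{lemma}

\begin{proof}
Fix $i$ with $j\le i\le d$, and apply Lemma~\ref{lem:decomposition}. We bound the rank of $\partial_\mu f$ across the cut $i-j$.

First we discard most of $\Lambda$. Extend each $\lambda\in\Lambda$ to $\K\otimes A_j$ by $\K$-linearity, and restrict it to $\mathcal P$. Since $\dim\mathcal P\le m$, there is a subset $\Lambda'\subseteq\Lambda$ of size at most $m$ whose restrictions span all these restrictions. The set $\Lambda'$ does not depend on $\phi$.

Next, let $\Phi\subseteq A_{i-j}^*$ be the subspace of those $\phi$ for which
\begin{equation}\label{eq:conditions}
\nu\bigl(u\cdot W_\ell(\phi)\bigr)=0
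\qquad\text{for all }\nu\in\Lambda'\cup\{\mu\},\text{ all }\ell,\text{ and all words }u\text{ of length }j-k_\ell .
\end{equation}
Fix $\nu$ and $\ell$. By (i), the functionals $v\mapsto\nu(uv)$ on $A_{k_\ell}$ span a space of dimension at most $b$ as $u$ varies. So \eqref{eq:conditions} amounts to at most $(m+1)\cdot m\cdot b$ linear conditions on $\phi$.

Let $\phi\in\Phi$. Part (c) of Lemma~\ref{lem:decomposition} and \eqref{eq:conditions} give
\begin{equation}\label{eq:Q-killed}
\nu(Q^{\phi,z})=0\qquad\text{for all }\nu\in\Lambda'\cup\{\mu\}\text{ and all }z .
\end{equation}
For $\lambda\in\Lambda'$ we also have $\lambda(f^{\phi,z})=0$, by (iii) and \eqref{eq:swap}. Hence $\lambda(P^{\phi,z})=0$ for every $z$.

It follows that every member of $\Lambda'$ annihilates $\sum_zt^zP^{\phi,z}$. This element lies in $\mathcal P$ by (b), so every member of $\Lambda$ annihilates it. Comparing coefficients of the monomials $t^z$ gives $\lambda(P^{\phi,z})=0$ for all $\lambda\in\Lambda$ and all $z$. By (a) and (ii), this forces $P^{\phi,z}=0$.

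Therefore $f^{\phi,z}=Q^{\phi,z}$, and \eqref{eq:swap} and \eqref{eq:Q-killed} give
\[
[z]\,\partial_\phi\partial_\mu f=\mu(f^{\phi,z})=\mu(Q^{\phi,z})=0\qquad\text{for every }z.
\]
So the kernel of $\phi\mapsto\partial_\phi\partial_\mu f$ contains $\Phi$, and this map has rank at most $m(m+1)b$.
\end{proof}

We apply the main lemma at the position where a hitting set stops working.

\begin{corollary}[One splice suffices]\label{cor:splice}
Suppose that $f\ne0$. For each $0\le j\le d$, let $\Lambda_j\subseteq A_j^*$ hit width $m$, and let all its members have width at most $b$. Then there are $j$ and $\lambda\in\Lambda_j$ such that
\[
\partial_\lambda f\ne0\qquad\text{and}\qquad\width(\partial_\lambda f)\le n\,m(m+1)\,b .
\]
\end{corollary}

\begin{proof}
The constant $1$ has width $1$, so $\Lambda_0$ contains a nonzero functional. This functional does not annihilate $f$, and its existence also shows that $b\geq 1$. Let $j$ be the largest index for which some $\lambda\in\Lambda_j$ has $\partial_\lambda f\ne0$, and fix such a $\lambda$. If $j=d$, then $\partial_\lambda f$ is a constant and has width $1$.

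If $j<d$, then every member of $\Lambda_{j+1}$ annihilates $f$. For $a\in[n]$, define $\mu_a\in A_{j+1}^*$ by $\mu_a(ux_a)=\lambda(u)$, and $\mu_a(ux_c)=0$ for $c\ne a$. Across a cut $p\le j$, the matrix of $\mu_a$ is the matrix of $\lambda$ with extra zero columns. Across the cut $j+1$ it is a single column. So $\width(\mu_a)\le b$, and Lemma~\ref{lem:main} gives $\width(\partial_{\mu_a}f)\le m(m+1)b$. Finally,
\[
\partial_\lambda f=\sum_{a=1}^nx_a\,\partial_{\mu_a}f .
\]
Width is subadditive, and multiplying by a variable does not change it. The bound follows.
\end{proof}

\section{Hitting sets for skew circuits}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $E_{p,q}$, for $0\le p,q\le s$, be the matrix units of dimension $s+1$. For $0\le j\le s$ and $a\in[n]$, put
\[
X_a^{(j)}=\sum_{p=1}^{j}E_{p-1,p}\otimes S_a\otimes I_{N'}
\;+\;\sum_{p=j+1}^{s}E_{p-1,p}\otimes I_N\otimes T_a ,
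\qquad X_a=\bigoplus_{j=0}^sX_a^{(j)} .
\]
The matrices $X_a$ have dimension $(s+1)^2NN'$. The first tensor factor counts positions in the word. So for $j\le d\le s$, the $(0,d)$ block of $f(X^{(j)})$ is
\begin{equation}\label{eq:block}
\sum_{|u|=j,\ |v|=d-j}([uv]f)\;S_u\otimes T_v .
\end{equation}

Let $f\ne0$ have a skew circuit with at most $s$ gates, and let $f_d$ be a nonzero homogeneous component. If $d=0$, then \eqref{eq:block} is nonzero for $j=0$. So assume $d\ge1$. By Lemma~\ref{lem:normal}, $d\le s$, and $f_d$ has a two-ended program of width $w\le s+1$. Thus $wd\le m$.

For $0\le j\le d$, let $\Lambda_j$ consist of the functionals $\lambda_{\alpha\beta}(u)=(S_u)_{\alpha\beta}$ on $A_j$, for $\alpha,\beta\in[N]$. By the assumption on $S$, the set $\Lambda_j$ hits width $m$. Since
\[
\lambda_{\alpha\beta}(uv)=\sum_{\gamma=1}^N(S_u)_{\alpha\gamma}(S_v)_{\gamma\beta},
\]
each of its members has width at most $N$. Corollary~\ref{cor:splice} gives $j$, $\alpha$ and $\beta$ for which $h=\partial_{\lambda_{\alpha\beta}}f_d$ is nonzero and has width at most $n\,m(m+1)N$. By the assumption on $T$, we have $h(T)\ne0$. But $h(T)$ is the $(\alpha,\beta)$ block of \eqref{eq:block}. Hence $f(X)\ne0$.
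\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nisan}, the tuple of Theorem~\ref{thm:abp} with $\sigma=(s+1)k$ hits width $k$ up to degree $s$. (A nonzero constant vanishes on no tuple.) Taking $k=m$ gives a tuple $S$ of dimension $N=O(ns^6)$. Taking $k=n\,m(m+1)N=O(n^2s^{10})$ gives a tuple $T$ of dimension $N'=O(n^5s^{22})$.

Theorem~\ref{thm:reduction} now gives a tuple of dimension $O(n^6s^{30})$. Its nonzero entries are entries of $S$ or $T$, so it is rational and can be computed in polynomial time.
\end{proof}

\begin{remark}
We have not optimised the exponents. In positive characteristic, Theorem~\ref{thm:reduction} can be combined with any hitting set for ABPs, such as the one announced in~\cite{OAI26b}.
\end{remark}

\section{Further consequences of the rank bound}

\subsection{Products}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Suppose that $\width(g)>m$. Then $j=\deg g$ is at least $1$. By Lemma~\ref{lem:normal}, $f=gh$ has a two-ended program whose width $w$ and length $d$ satisfy $wd\le m$.

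Choose a word $u_0$ with $[u_0]g\ne0$. Let $\delta_u\in A_j^*$ be the functional that extracts the coefficient of $u$, and put
\[
\Lambda=\bigl\{\,([u_0]g)\,\delta_u-([u]g)\,\delta_{u_0}\;:\;|u|=j\,\bigr\},\qquad\mu=\delta_{u_0}.
\]
Each of these functionals is supported on at most two words, so it has width at most $2$. The polynomials annihilated by all of $\Lambda$ are exactly the scalar multiples of $g$. Since $\width(g)>m$, the set $\Lambda$ hits width $m$. Also $\partial_\lambda f=\lambda(g)\,h=0$ for all $\lambda\in\Lambda$. By Lemma~\ref{lem:main}, the polynomial $\partial_\mu f=([u_0]g)\,h$ has width at most $2m(m+1)$.
\end{proof}

\subsection{Commutative two-ended programs}\label{sec:commutative}

Let $y_1,\ldots,y_d$ be commuting variables. A \emph{two-ended read-once program} of width $w$ is defined as in Definition~\ref{def:program}, with \eqref{eq:recursion} replaced by
\[
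G_{p,q}=L^{p,q}(y_{p+1})\,G_{p+1,q}+R^{p,q}(y_q)\,G_{p,q-1}.
\]
Here $L^{p,q}$ and $R^{p,q}$ are $w\times w$ matrices of univariate polynomials of degree less than $n$. When every $R^{p,q}$ is zero, this is an ROABP in the order $y_1,\ldots,y_d$.

We use the theorem of Forbes and Shpilka~\cite{FS13} that ROABPs of width $k$ and individual degree less than $n$, in this known order, have an explicit hitting set of size $(ndk)^{O(\log d)}$ over any field with at least $\poly(n,d,k)$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:commutative}]
Put $m=wd$. Let $\mathcal H$ and $\mathcal H'$ be these hitting sets for the widths $m$ and $n\,m(m+1)$. We show that the following set of spliced points, which has the required size, is a hitting set:
\[
\bigl\{(\alpha_1,\ldots,\alpha_j,\beta_{j+1},\ldots,\beta_d)\;:\;\alpha\in\mathcal H,\ \beta\in\mathcal H',\ 0\le j\le d\bigr\}.
\]

Identify the letter $x_a$ in position $r$ with the monomial $y_r^{a-1}$. This identifies two-ended read-once programs with the programs of Definition~\ref{def:program}, and it preserves nonzeroness. By Theorem~\ref{thm:nisan}, a polynomial of width $k$ on an interval of positions becomes an ROABP of width $k$ in the corresponding variables.

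Let $\Lambda_j$ consist of the evaluations at $(\alpha_1,\ldots,\alpha_j)$, for $\alpha\in\mathcal H$. These functionals have width $1$, and $\Lambda_j$ hits width $m$. Let $f\neq 0$ be computed by the program. Corollary~\ref{cor:splice} gives $j$ and $\alpha\in\mathcal H$ such that $f(\alpha_1,\ldots,\alpha_j,y_{j+1},\ldots,y_d)$ is a nonzero ROABP of width at most $n\,m(m+1)$. Some $\beta\in\mathcal H'$ hits it.
\end{proof}

\subsection{Where the argument stops}\label{sec:limits}

Lemma~\ref{lem:decomposition}(c) rests on one feature of skew circuits: the right pointer enters the middle part only after it has finished the right part. This is why the generators $W_\ell(\phi)$ do not depend on $z$.

That feature is already lost for a sum $\sum_k g_kh_k$ of products of two skew polynomials, where the degrees of the $g_k$ vary. If $g_k$ ends inside the middle part, then $g_k$ can link the left part to the middle while $h_k$ links the middle part to the right. Our argument gives no bound on the number of conditions in \eqref{eq:conditions} in this case. We leave this class open, and with it general noncommutative circuits.

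\end{document}
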